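\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\baselineskip=17pt

\title[Orthogonality preservers: a short proof]{Linear orthogonality preservers of Hilbert $C^*$-modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46L08, 46H40}

\begin{abstract}
We give a short and elementary proof of the following theorem of Leung, Ng and Wong.
Let $E$ and $F$ be Hilbert modules over a $C^*$-algebra $A$, and let $I_E$ be the closed span of the inner products of $E$.
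For every $A$-module map $\Phi:E\to F$ that sends orthogonal pairs to orthogonal pairs, there is exactly one positive central $u\in M(I_E)$ with
$$
\la \Phi(x),\Phi(y)\ra\ =\ u\la x,y\ra \qquad (x,y\in E).
$$
Boundedness of $\Phi$ is part of the conclusion.
The proof rests on one identity, obtained by functional calculus and polarization, and on one application of the uniform boundedness principle.
It applies equally to any $A$-valued sesquilinear module form that vanishes on orthogonal pairs, and hence to pairs of possibly unbounded module maps.
\end{abstract}

\maketitle

\section{Introduction}

A linear map between complex Hilbert spaces that respects orthogonality multiplies all inner products by the same non-negative number.
Leung, Ng and Wong proved in \cite[Theorem 3.2]{LNW} that this remains true for Hilbert modules over an arbitrary $C^*$-algebra $A$, once the number is replaced by a central multiplier.
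Call a map $\Phi:E\to F$ between Hilbert $A$-modules \emph{orthogonality preserving} if
$$
\la x,y\ra = 0\quad\Rightarrow\quad \la\Phi(x),\Phi(y)\ra = 0,
$$
and write $I_E$ for the closed linear span of $\{\la x,y\ra : x,y\in E\}$.
Their theorem reads as follows.
\begin{quotation}
{\it A $\mathbb{C}$-linear map $\Phi:E\to F$ is an orthogonality preserving $A$-module map precisely when some positive element $u$ in the center of $M(I_E)$ satisfies $\la\Phi(x),\Phi(y)\ra = u\la x,y\ra$ for all $x,y\in E$.
Such a $u$ is unique, and such a $\Phi$ is bounded.}
\end{quotation}

\medskip

Several special cases were known earlier.
Ili\v{s}evi\'c and Turn\v{s}ek \cite{IT} treated standard $C^*$-algebras, while commutative algebras and algebras of real rank zero were treated in \cite{LNW-comm} and \cite{LNW-rr0}, respectively.
For bounded maps on full modules, Frank, Mishchenko and Pavlov \cite{FMP} gave an argument that passes to a self-dual module over $A^{**}$, cuts down to the atomic part, and then appeals to \cite{IT}.
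The later work of Frank, Moslehian and Zamani \cite{FMZ} on pairs of bounded maps relies on the same machinery.

\medskip

The only earlier proof of the full theorem that we know of is the one in \cite{LNW}.
It uses open projections to attach to each $x\in E$ a central element of a corner of $A^{**}$.
These elements are then glued along a maximal orthogonal family in $E$, by means of central covers and comparison of projections, and the result is finally brought back to $M(I_E)$.
Each of the first two stages needs its own gliding hump argument.

\medskip

The purpose of this article is to prove the theorem with no local multipliers and no gluing.
Put $[x,y]:=\la\Phi(x),\Phi(y)\ra$.
We first show that the two kinds of brackets can be exchanged in a product:
\begin{equation}\label{eqt:exchange}
\la y,x_1\ra\,[x_2,z]\ =\ [y,x_1]\,\la x_2,z\ra \qquad (x_1,x_2,y,z\in E).
\end{equation}
By polarization, it is enough to do this for $x_1=x_2=x$, and in that case a few lines of functional calculus with $\la x,x\ra$ suffice.
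Now \eqref{eqt:exchange} is just the double centralizer relation for the assignment $\la x,y\ra\mapsto[x,y]$.
The uniform boundedness principle shows that this assignment defines a bounded linear map on $I_E$, and that map is $u$.
We use neither biduals nor any of the special cases above.

\medskip

Let us say which ideas are borrowed.
We test the hypothesis on two kinds of orthogonal pairs: spectrally disjoint pieces of one element, and the outcome of a Gram--Schmidt step.
Both occur in the proof of \cite[Lemma 3.1]{LNW}, and the second occurs already in \cite{LNW-rr0}.
Deducing a commutation relation from disjointly supported functions is also a familiar device in the study of zero product preservers (see e.g.\ \cite{ABEV}).
Our passage from \eqref{eqt:exchange} to $u$ is modelled on the standard fact that Morita equivalent $C^*$-algebras have multiplier algebras with isomorphic centers, although we do not invoke that fact.
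What we add is the observation that \eqref{eqt:exchange} can be reached directly, before anything is known about continuity, and that it replaces the whole gluing procedure.

\medskip

Positivity of $[\cdot,\cdot]$ plays no role in the construction of $u$.
As a result, we can remove the boundedness and fullness assumptions from the theorem of \cite{FMZ} on pairs of module maps (Theorem \ref{thm:forms}).

\section{Notation and preliminaries}

In what follows, $A$ is a $C^*$-algebra, and $E$ and $F$ are non-zero right Hilbert $A$-modules whose inner products are linear in the second variable (see \cite{Lance}).
We also regard them as unital modules over the unitization $\tilde A$.
For $d\in A$, the operator $x\mapsto xd$ on $E$ is denoted by $R_d$.

\medskip

The space $I_E$ is a closed ideal of $A$.
We write $M(I_E)$ for its multiplier algebra and $Z(M(I_E))$ for the center of the latter.
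Recall from \cite{Busby} that multipliers are the same as double centralizers: if $L,L':I_E\to I_E$ are maps with $cL(d)=L'(c)d$ for all $c,d\in I_E$, then there is $u\in M(I_E)$ with $L(c)=uc$ and $L'(c)=cu$.
By polarization, the elements $\la x,x\ra$ span a dense subspace of $I_E$, so a multiplier that annihilates all of them is zero.

\medskip

An \emph{$A$-form} on $E$ is a map $[\cdot,\cdot]:E\times E\to A$, conjugate linear in the first variable and linear in the second, such that
$$
[xb,y]\ =\ b^*[x,y]\quad\text{and}\quad [x,yb]\ =\ [x,y]b\qquad (x,y\in E;\ b\in A).
$$
These relations then hold for $b\in\tilde A$ as well.
No continuity is assumed.
The form is \emph{Hermitian} if $[x,y]^*=[y,x]$ for all $x,y$, and it \emph{vanishes on orthogonal pairs} if $\la x,y\ra=0$ implies $[x,y]=0$.

\medskip

For $b\in A_+$ and $t>0$, we define $(b-t)_+$, $(t-b)_+$ and $b\vee t:=\max(b,t)$ by functional calculus in $\tilde A$.
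The last of these is invertible, and
\begin{equation}\label{eqt:cut}
(b-t)_+\,b\,(b\vee t)^{-1}\ =\ (b-t)_+ .
\end{equation}

\medskip

We need three standard facts, none of which involves orthogonality preservers (for part (b), see also \cite[Proposition 2.31]{RW}).
Proofs are included to keep the article self-contained.

\begin{lemma}\label{lem:basic}
(a) Let $a\in A_+$ and $h=h^*\in A$.
If $(a-t)_+\,h\,(t-a)_+=0$ for every $t>0$, then $ah=ha$.

\smnoind (b) Each $x\in E$ can be written as $x=v\la v,v\ra$ with $v\in E$.

\smnoind (c) $\|R_d\|=\|d\|$ for every $d\in I_E$.
\end{lemma}

\begin{proof}
(a) Represent $\tilde A$ faithfully and unitally on a Hilbert space, and let $P$ be the spectral measure of $a$.
Passing to range projections in the hypothesis, we get $P(t,\infty)\,h\,P[0,t)=0$.
Letting $t$ decrease to $s\geq 0$ gives $(1-P[0,s])\,h\,P[0,s]=0$.
Being self-adjoint, $h$ thus commutes with every $P[0,s]$, and hence with $a$.

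\smnoind (b) Put $a:=\la x,x\ra$, so that $\|xf(a)\|=\|a^{1/2}f(a)\|$ for continuous $f$.
By Dini's theorem, $s^{1/2}(s+1/n)^{-1/3}\to s^{1/6}$ uniformly on $[0,\|a\|]$.
Therefore, $x(a+1/n)^{-1/3}$ converges to some $v\in E$, and $\la v,v\ra=a^{1/3}$.
The same norm formula gives $va^{1/3}=\lim_n xa^{1/3}(a+1/n)^{-1/3}=x$.

\smnoind (c) Clearly $\|R_d\|\leq\|d\|$.
Put $b:=dd^*$ and let $0<t<\|d\|^2$.
As $(b-t)_+$ is a non-zero element of $I_E$, there is $x\in E$ with $y:=x(b-t)_+\neq0$.
Relation \eqref{eqt:cut} shows that $y=ydk$, where $k:=d^*(b\vee t)^{-1}$ satisfies $\|k\|^2=\|b(b\vee t)^{-2}\|\leq 1/t$.
Hence $\|yd\|\geq t^{1/2}\|y\|$, and we let $t$ increase to $\|d\|^2$.
\end{proof}

\section{The main results}

We begin with the exchange identity.
In its proof, a limit is taken only inside the original inner product, which is why the form need not be continuous.

\begin{lemma}\label{lem:exchange}
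Every Hermitian $A$-form $[\cdot,\cdot]$ on $E$ that vanishes on orthogonal pairs satisfies \eqref{eqt:exchange}.
\end{lemma}

\begin{proof}
Fix $x\in E$, and put $a:=\la x,x\ra$ and $h:=[x,x]$.
For every $t>0$, the elements $x(a-t)_+$ and $x(t-a)_+$ are orthogonal, so that $(a-t)_+\,h\,(t-a)_+=0$.
By Lemma \ref{lem:basic}(a), $h$ commutes with $a$.

Now let $t>0$, and set $g:=(a\vee t)^{-1}$ and $e:=(a-t)_+\,g$.
Since $eag=e$ by \eqref{eqt:cut}, the element $xe$ is orthogonal to $z-xg\la x,z\ra$ for every $z\in E$.
Consequently,
$$
e[x,z]\ =\ ehg\,\la x,z\ra\qquad (z\in E).
$$
The self-adjoint elements $e$, $h$ and $g$ commute, so $ehg$ is self-adjoint.
Taking adjoints, we therefore also have $[y,x]e=\la y,x\ra\,ehg$ for $y\in E$.
The two equalities together give
$$
\la y,xe\ra\,[x,z]\ =\ \la y,x\ra\,ehg\,\la x,z\ra\ =\ [y,x]\,\la xe,z\ra .
$$
Moreover, $\|x-xe\|^2=\|a(1-e)^2\|\leq t$, because $a(1-e)^2$ is obtained by applying to $a$ the function that equals $s$ for $s\leq t$ and $t^2/s$ for $s\geq t$.
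Letting $t\to0$, we get \eqref{eqt:exchange} in the case $x_1=x_2=x$.
For fixed $y$ and $z$, both sides of \eqref{eqt:exchange} are linear in $x_1$ and conjugate linear in $x_2$, so the general case follows by polarization.
\end{proof}

\medskip

The multiplier can now be written down on all of $I_E$ at once.

\begin{proposition}\label{prop:mult}
If $[\cdot,\cdot]$ is a Hermitian $A$-form on $E$ that vanishes on orthogonal pairs, there is $u\in Z(M(I_E))$ with $[x,y]=u\la x,y\ra$ for all $x,y\in E$.
\end{proposition}

\begin{proof}
To each finite family of pairs $(y_i,z_i)$ in $E\times E$, we associate
$$
c\ :=\ {\sum}_i\la y_i,z_i\ra\qquad\text{and}\qquad c'\ :=\ {\sum}_i[y_i,z_i].
$$
Let $x\in E$, and write $x=v\la v,v\ra$ by Lemma \ref{lem:basic}(b).
Then $[x,z]=\la v,v\ra[v,z]\in I_E$ for all $z\in E$.
Thus the form takes its values in $I_E$, and $c'\in I_E$.
Furthermore, by Lemma \ref{lem:exchange},
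$$
xc'\ =\ v\la v,v\ra c'\ =\ v[v,v]\,c,
$$
where $v[v,v]$ does not depend on the family.
So the operators $R_{c'}$ that come from families with $\|c\|\leq1$ are bounded at each point of $E$.
The uniform boundedness principle and Lemma \ref{lem:basic}(c) provide a constant $K$ with $\|c'\|\leq K$ for all such families.
By scaling, $\|c'\|\leq K\|c\|$ for every family.

It follows that $c\mapsto c'$ is well defined and extends to a bounded linear map $L:I_E\to I_E$.
By Lemma \ref{lem:exchange} and continuity,
$$
cL(d)\ =\ L(c)d\qquad (c,d\in I_E).
$$
Hence there is $u\in M(I_E)$ with $uc=L(c)=cu$ for all $c\in I_E$.
In particular, $u\la x,y\ra=[x,y]$.
Finally, $u$ is central, since $umc=mcu=muc$ for all $m\in M(I_E)$ and $c\in I_E$.
\end{proof}

\medskip

\begin{theorem}[Leung, Ng and Wong]\label{thm:main}
For a $\mathbb{C}$-linear map $\Phi:E\to F$, with no continuity assumed, the following are equivalent.

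\smnoind (i) $\Phi$ is an orthogonality preserving $A$-module map.

\smnoind (ii) There is $u\in Z(M(I_E))_+$ with $\la\Phi(x),\Phi(y)\ra=u\la x,y\ra$ for all $x,y\in E$.

\smnoind When they hold, $u$ is unique and $\Phi$ is bounded.
\end{theorem}

\begin{proof}
Assume (i).
Proposition \ref{prop:mult}, applied to $[x,y]:=\la\Phi(x),\Phi(y)\ra$, gives $u\in Z(M(I_E))$ satisfying the equality in (ii).
For every $x\in E$, the element $u\la x,x\ra$ is positive and $u$ commutes with $\la x,x\ra$.
Thus $(u-u^*)\la x,x\ra=0$ for all $x$, and so $u=u^*$.
Next, $u_-\la x,x\ra=(u\la x,x\ra)_-=0$ for all $x$, and so the negative part $u_-$ is zero.

Assume (ii).
Then $\Phi$ certainly preserves orthogonality.
For $x\in E$ and $b\in A$, the element $\xi:=\Phi(xb)-\Phi(x)b$ satisfies
$$
\la\Phi(y),\xi\ra\ =\ u(\la y,x\ra b)-(u\la y,x\ra)b\ =\ 0\qquad (y\in E).
$$
So $\xi$ is orthogonal to both $\Phi(xb)$ and $\Phi(x)b$, and hence $\xi=0$.

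Lastly, (ii) determines $u$ on a dense subspace of $I_E$, and it implies that $\|\Phi(x)\|^2\leq\|u\|\|x\|^2$.
\end{proof}

\medskip

\begin{remark}
Suppose that $\Phi$ were known to be adjointable.
Then \eqref{eqt:exchange} would say that $\Phi^*\Phi$ commutes with every elementary operator $z\mapsto x_1\la x_2,z\ra$ on $E$.
Lemma \ref{lem:exchange} expresses this in a way that makes sense for any module map.
\end{remark}

\medskip

For completeness, we recall how the structural consequences in \cite[Corollary 3.3 and Theorem 3.4]{LNW} follow.
Here we use the canonical right action of $M(I_E)$ on $E$, which satisfies $\la x,ym\ra=\la x,y\ra m$.

\begin{corollary}\label{cor:structure}
Let $\Phi$ and $u$ be as in Theorem \ref{thm:main}, and put $w:=u^{1/2}$ and $F_\Phi:=\overline{\Phi(E)}$.

\smnoind (a) The rule $xw\mapsto\Phi(x)$ extends to a Hilbert $A$-module isomorphism $\Theta:\overline{Ew}\to F_\Phi$, and $\Phi$ is adjointable as a map from $E$ to $F_\Phi$.

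\smnoind (b) If $I_{F_\Phi}=I_E$, then $\overline{Ew}=E$, so that $E\cong F_\Phi$.

\smnoind (c) If $\Phi$ is bijective, then $w$ is invertible, and $x\mapsto\Phi(xw^{-1})$ is a Hilbert $A$-module isomorphism of $E$ onto $F$.
\end{corollary}

\begin{proof}
(a) The first claim holds because $\la xw,yw\ra=\la\Phi(x),\Phi(y)\ra$.
The adjoint is the map $\eta\mapsto\Theta^{-1}(\eta)w$.

\smnoind (b) We have $I_{F_\Phi}=\overline{I_Eu}$, so $I_Eu$ is dense in $I_E$.
As $Ew$ contains $xcu$ for all $x\in E$ and $c\in I_E$, it is dense in $E$ by Lemma \ref{lem:basic}(b).

\smnoind (c) The open mapping theorem gives $\delta>0$ with $\|yw\|=\|\Phi(y)\|\geq2\delta\|y\|$ for all $y\in E$.
If $y=x(\delta-w)_+$, then $yw=y\min(w,\delta)$ has norm at most $\delta\|y\|$, which forces $y=0$.
Thus $(\delta-w)_+$ annihilates $E$, and so $w\geq\delta$.
Now apply part (a).
\end{proof}

\medskip

Lemma \ref{lem:exchange} does not use the completeness of $E$, but the step from there to a bounded multiplier cannot do without it.

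\begin{example}
Let $A:=C_0(0,1]$, and regard the compactly supported functions on $(0,1]$ as an incomplete inner product $A$-module.
The formula $\Phi(x)(s):=x(s)/s$ defines an orthogonality preserving module map on it.
Identity \eqref{eqt:exchange} holds, but the only candidate for $u$ is the unbounded function $s^{-2}$.
\end{example}

\section{Extending the theorem to pairs of maps}

Suppose that two $A$-module maps $\Phi,\Psi:E\to F$ satisfy
\begin{equation}\label{eqt:pair}
\la x,y\ra=0\quad\Rightarrow\quad\la\Phi(x),\Psi(y)\ra=0 .
\end{equation}
For a general $C^*$-algebra, such pairs were described in \cite{FMZ} when both maps are bounded and both modules are full.
W\'ojcik and Zamani \cite{WZ} studied forms that are not assumed to be bounded, in the case when $A$ is unital and commutative and some $\la x,x\ra$ is invertible.
Proposition \ref{prop:mult} shows that, on Hilbert modules, none of these restrictions is needed.

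\begin{theorem}\label{thm:forms}
An $A$-form $[\cdot,\cdot]$ on $E$ vanishes on orthogonal pairs if and only if there is $u\in Z(M(I_E))$, necessarily unique, with
$$
[x,y]\ =\ u\la x,y\ra\qquad (x,y\in E).
$$
In particular, if two $A$-module maps $\Phi,\Psi:E\to F$ satisfy \eqref{eqt:pair}, then $\la\Phi(x),\Psi(y)\ra=u\la x,y\ra$ for a unique $u\in Z(M(I_E))$ and all $x,y\in E$.
\end{theorem}

\begin{proof}
Sufficiency and uniqueness are clear.
Suppose that $[\cdot,\cdot]$ vanishes on orthogonal pairs.
Since orthogonality is a symmetric relation, so do the Hermitian $A$-forms
$$
[x,y]_1\ :=\ \frac{[x,y]+[y,x]^*}{2}\qquad\text{and}\qquad [x,y]_2\ :=\ \frac{[x,y]-[y,x]^*}{2\mathrm{i}}.
$$
If $u_1$ and $u_2$ are the multipliers that Proposition \ref{prop:mult} assigns to them, then $u:=u_1+\mathrm{i}u_2$ is as required.
For the last statement, take $[x,y]:=\la\Phi(x),\Psi(y)\ra$.
\end{proof}

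\end{document}
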